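\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Singular sets of Dirichlet heat flows]{An elementary approach to singular sets of Dirichlet heat flows at large time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Wang proved that the spatial singular set of a Dirichlet heat flow with smooth coefficients has uniformly bounded codimension-two measure at large time, and that this fails for Lipschitz coefficients. We give short proofs of both theorems. In the smooth case, a rank argument for a matrix of divided differences replaces the preparation theorem. In the counterexample, the local corrections of the coefficients are given by pointwise formulas. The construction yields coefficients of class $C^k$, for any finite $k$, in every dimension $n\ge3$.
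\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary, and let $A(x)$ be a real symmetric, uniformly elliptic matrix. We study the problem
\begin{equation}\label{eq:heat}
\begin{cases}
\partial_tu=\dv(A(x)\nabla u)&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times(0,\infty).
\end{cases}
\end{equation}
A solution means $u(t)=e^{-tL}u_0$, where $L=-\dv(A\nabla)$ carries the Dirichlet condition and $u_0\in L^2(\Omega)$ is real and nonzero. Its global and interior singular sets at time $t$ are
\[
\Sigma_t=\{x\in\overline\Omega:u(x,t)=0,\ \nabla_xu(x,t)=0\},
\qquad S_t=\Sigma_t\cap\Omega .
\]
Writing $P_\lambda$ for the spectral projections of $L$, put
\[
\lambda_*=\min\{\lambda:P_\lambda u_0\ne0\},\qquad \Phi=P_{\lambda_*}u_0 .
\]
Then $e^{\lambda_*t}u(t)$ tends to the eigenfunction $\Phi$, whose singular set has dimension at most $n-2$. \textit{Does $S_t$ obey the same bound for every large $t$?} Chen and Wang \cite{CW}, who attribute this question to Jiang and Wang, showed that the answer depends on the regularity of $A$. Our purpose is to simplify the proofs of their two main theorems.

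We first recall some earlier work. For elliptic equations with smooth coefficients, local finiteness of the $\HH^{n-2}$ measure of singular or critical sets was proved by Han, Hardt and Lin \cite{HHL}, by Hardt, M.~and T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHHN}, and by B\"ar \cite{Bar}. Naber and Valtorta \cite{NV} later treated Lipschitz coefficients. For parabolic equations with Lipschitz coefficients, Huang and Jiang \cite{HJ} estimated the nodal set of each time slice, and Hallgren, Koirala and Ma \cite{HKM} estimated the singular set of almost every time slice. The first main theorem of \cite{CW} covers every late time slice.

\begin{theorem}[{\cite[Theorem 1.1]{CW}}]\label{thm:smooth}
Let $A\in C^\infty(\overline\Omega)$ and let $u$ be a nonzero solution of \eqref{eq:heat}. There are positive constants $T=T(n,A,\Omega,u_0)$ and $C=C(n,A,\lambda_*,\Omega)$ such that
\[
\sup_{t\ge T}\HH^{n-2}(S_t)\le\sup_{t\ge T}\HH^{n-2}(\Sigma_t)\le C<\infty .
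\]
In particular, $\dim_{\mathrm H}\Sigma_t\le n-2$ for all $t\ge T$.
\end{theorem}

To bound the measure, one counts critical points on two-planes and shows that the critical set is rectifiable. In \cite{CW}, both steps rest on Bakhtin's preparation theorem for finitely differentiable maps, applied after computing a local algebra. We use no preparation or division theorem. The count follows from the fact that a surjective matrix remains surjective under small perturbations (Lemma~\ref{lem:count}). Since this count holds for an open set of vector fields, rectifiability follows from it by a cutoff and the implicit function theorem.

The second theorem shows that smoothness is needed.

\begin{theorem}\label{thm:counter}
Let $n\ge3$ and $k\ge1$ be integers, and let $\Omega=B_1\subset\R^n$. There exist a real symmetric, time-independent, uniformly elliptic matrix $A\in C^k(\overline{B_1})$, a nonzero solution $u$ of \eqref{eq:heat} consisting of two eigenmodes, and times $t_j\to\infty$ such that each $S_{t_j}$ contains a $C^{k+1}$-diffeomorphic image of an $(n-1)$-dimensional disk. In particular, $\dim_{\mathrm H}S_{t_j}\ge n-1$.
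\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.3 and Remark 1.4]{CW}, where $n=3$ and $A\in C^{1,\alpha}$ with $\alpha<1/2$. It also shows that, for $n\ge3$, no fixed finite order of differentiability suffices in Theorem~\ref{thm:smooth}.
\end{remark}

The construction in \cite{CW} repairs its cutoff errors through the principal matrix, which leads to several divergence equations and moment conditions. We allow a zeroth-order coefficient to change as well. Then there are only two errors. One is removed by an algebraic identity and the other by a division.

\medskip
\noindent\textbf{Sources of the ideas.}
Part I keeps the outline of \cite{CW}, including the spectral normalization, the boundary reflection and the final compactness argument. Slicing by two-planes comes from \cite{HHL,HHHN}. Lemma~\ref{lem:planes} is a version of \cite[Corollary 3.2]{HHHN}, and the orthogonality argument in its proof goes back to Brelot and Choquet \cite{BC}. Lemma~\ref{lem:count} is a crude form of the classical bound of the number of zeros by the multiplicity \cite[\S5]{AGV}. With all nodes at the origin, the linear map in its proof is essentially the one used for holomorphic maps by Binyamini and Novikov \cite{BN}, who conclude through a division theorem. Interpolation and divided differences are used to handle colliding zeros of random fields in \cite{GS,AL}. In Part II we take from \cite{CW} the two-mode design, the type of the initial eigenfunctions, and the final removal of the potential and density.

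\part*{Part I. The Measure Bound in the Smooth Case}

In this part $A\in C^\infty(\overline\Omega)$. Section~\ref{sec:prelim} lists the standard tools. Section~\ref{sec:local} contains the local estimate, and Section~\ref{sec:global} deduces Theorem~\ref{thm:smooth} from it.

\section{Preliminaries}\label{sec:prelim}

The spaces $C^\infty(\R^n)$ and $C^\infty(\overline\Omega)$ carry the topology of uniform convergence of each derivative on compact sets. There is a continuous linear extension operator $C^\infty(\overline\Omega)\to C^\infty(\R^n)$ \cite{Se}. A smooth map is \emph{flat} at a point if its Taylor series there is zero. Otherwise its \emph{leading term} is the first nonzero homogeneous term of that series. A \emph{form} is a homogeneous polynomial.

\subsection*{Cutoffs}
Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$. If $G$ is smooth near $p$ and $G=O(|x-p|^m)$, then Taylor's formula and the Leibniz rule give
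\begin{equation}\label{eq:cutoff}
\bigl\|\chi\bigl((\cdot-p)/\varepsilon\bigr)\,G\bigr\|_{C^{m-1}}=O(\varepsilon)
\qquad\text{as }\varepsilon\to0 .
\end{equation}

\subsection*{Divided differences}
Let $w\in C^\infty(\R)$ and let $s_1,s_2,\dots$ be real nodes, possibly repeated. By the Hermite--Genocchi formula, the divided difference $[s_1,\dots,s_i]w$ is the mean of $w^{(i-1)}(\sum_l\theta_ls_l)/(i-1)!$ over the simplex $\{\theta_l\ge0,\ \theta_1+\dots+\theta_i=1\}$. Newton's formula reads
\[
w(s_i)=\sum_{l=1}^i(s_i-s_1)\cdots(s_i-s_{l-1})\,[s_1,\dots,s_l]w;
\]
see \cite{dB} for both. For $w\in C^\infty(\R^2)$ and $s,t\in\R^N$, take divided differences in each variable and set
\[
J_{s,t}w=\bigl([s_1,\dots,s_i]_x\,[t_1,\dots,t_j]_y\,w\bigr)_{1\le i,j\le N}\in\R^{N\times N}.
\]
This is linear in $w$, and the two formulas show that
\begin{itemize}
\item[(J1)] $J_{s,t}w$ is jointly continuous in $(s,t,w)$;
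\item[(J2)] $J_{0,0}w$ lists the Taylor coefficients of $x^{i-1}y^{j-1}$ in $w$ at $0$;
\item[(J3)] $J_{s,t}w$ determines all the values $w(s_i,t_j)$.
\end{itemize}

\subsection*{The area formula}
Let $\pi_{ij}:\R^n\to\R^{n-2}$ forget the coordinates $x_i,x_j$. If $n\ge3$ and a Borel set $E$ lies in a countable union of smooth $(n-2)$-dimensional submanifolds, then
\begin{equation}\label{eq:area}
\HH^{n-2}(E)\le\sum_{i<j}\int_{\R^{n-2}}\#\bigl(E\cap\pi_{ij}^{-1}(z)\bigr)\,dz .
\end{equation}
This follows from the area formula \cite[\S3.2]{Fe}, since the squared Jacobians of the maps $\pi_{ij}$ on any $(n-2)$-plane add up to $1$.

\subsection*{Strong unique continuation}
On a connected open set, let $M$ be a real symmetric, Lipschitz, uniformly elliptic matrix and let $c$ be bounded. If a weak solution of $\dv(M\nabla w)+cw=0$ is $O(|x-p|^m)$ for every $m$ at some interior point $p$, then $w\equiv0$; see \cite{AKS} and \cite[\S17.2]{Ho}.

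\medskip
The only property of the flow that we need is the following.

\begin{lemma}\label{lem:limit}
As $t\to\infty$, $e^{\lambda_*t}u(t)\to\Phi$ in $C^\infty(\overline\Omega)$.
\end{lemma}

\begin{proof}
For each integer $l\ge0$, dominated convergence gives
\[
\|L^l(e^{\lambda_*t}u(t)-\Phi)\|_{L^2}^2
=\sum_{\lambda>\lambda_*}\lambda^{2l}e^{-2(\lambda-\lambda_*)t}\|P_\lambda u_0\|_{L^2}^2\longrightarrow0 .
\]
Apply the elliptic estimate $\|v\|_{H^{2l}}\le C_l\|L^lv\|_{L^2}$, valid on the domain of $L^l$ \cite[Chapter 8]{GT}, and the Sobolev embedding.
\end{proof}

\section{Stability of critical sets near a harmonic leading term}\label{sec:local}

\subsection{Good two-planes}

\begin{lemma}\label{lem:planes}
Let $P\ne0$ be a real form of degree $m\ge2$ on $\R^n$ with $\sum a_{ij}\partial_{ij}P=0$, where $(a_{ij})$ is constant, symmetric and positive definite. There are linear coordinates in which, for all $i<j$, the restrictions of $\partial_iP$ and $\partial_jP$ to the $(x_i,x_j)$-plane are coprime forms of degree $m-1$.
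\end{lemma}

\begin{proof}
After a linear change of variables, $P$ is harmonic and $P(e_1)\ne0$. On the unit sphere, $P$ is orthogonal to every polynomial of lower degree. A factorization $P=Q^2R$ with $Q$ nonconstant would give $\int_{S^{n-1}}(QR)^2=\int_{S^{n-1}}PR=0$, and hence $P=0$. So $P$ is square-free in $\R[x_1,\dots,x_n]$.

By Gauss's lemma, the discriminant of $P$ with respect to $x_1$ is then a nonzero polynomial in $x_2,\dots,x_n$. Thus for some $b\in\R^n$ the binary form $P(xe_1+yb)$ is a product of $m$ pairwise nonproportional complex linear forms. By Euler's identity, its two partial derivatives have no common zero in $\mathbb C^2\setminus\{0\}$. Therefore the resultant $\mathcal R(a,b)$ of the two partial derivatives of $P(xa+yb)$ is a nonzero polynomial in $(a,b)\in\R^n\times\R^n$. Any $b_1,\dots,b_n$ with
\[
\det(b_1,\dots,b_n)\prod_{i<j}\mathcal R(b_i,b_j)\ne0
\]
form a suitable basis.
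\end{proof}

\subsection{Counting zeros in the plane}

\begin{lemma}\label{lem:count}
Suppose that the leading terms at $0$ of $f_0,g_0\in C^\infty(\R^2)$ are coprime forms of degree $d\ge1$, and put $N=2d^2$. There is $r>0$ such that every pair $(f,g)$ in some $C^\infty$ neighborhood of $(f_0,g_0)$ has fewer than $N$ common zeros in $(-r,r)^2$.
\end{lemma}

\begin{proof}
Let $\Pi_l$ be the space of polynomials of degree at most $l$ on $\R^2$. For smooth $f,g$ and $s,t\in\R^N$, consider the linear map
\begin{equation}\label{eq:map}
\Pi_{2N}\times\Pi_{2N}\times\Pi_{2d-2}\to\R^{N\times N},\qquad
(\alpha,\beta,\gamma)\mapsto J_{s,t}(\alpha f+\beta g+\gamma).
\end{equation}

\textbf{Step 1: the map is onto for $(f,g,s,t)=(f_0,g_0,0,0)$.}
Let $f_*,g_*$ be the leading terms. Since they are coprime, $(\alpha,\beta)\mapsto\alpha f_*+\beta g_*$ is injective on pairs of forms of degree $d-1$. It is therefore onto the forms of degree $2d-1$, as both spaces have dimension $2d$. Multiplying by monomials, we can write any monomial of degree $l\ge2d-1$ as $\alpha f_*+\beta g_*$, with forms $\alpha,\beta$ of degree $l-d$. Monomials of smaller degree belong to $\Pi_{2d-2}$. So every monomial of degree at most $2N$ is the leading term of some $\alpha f_0+\beta g_0+\gamma$ allowed in \eqref{eq:map}. Correcting one degree at a time, we can give such a sum any Taylor polynomial of degree $2N$. Surjectivity now follows from (J2).

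\textbf{Step 2: place the nodes at the zeros.}
By (J1), the matrix of \eqref{eq:map} depends continuously on $(f,g,s,t)$. Hence it stays onto for $(f,g)$ near $(f_0,g_0)$ and $s,t\in(-r,r)^N$, if $r$ is small. Suppose that such a pair has $N$ distinct common zeros $(s_i,t_i)\in(-r,r)^2$, and use their coordinates as nodes. For any smooth $w$, surjectivity and (J3) give $\alpha,\beta,\gamma$ with
\[
w(s_i,t_i)=(\alpha f+\beta g+\gamma)(s_i,t_i)=\gamma(s_i,t_i),\qquad 1\le i\le N .
\]
The $N$ values on the left are arbitrary. Thus $N\le\dim\Pi_{2d-2}=2d^2-d$, a contradiction.
\end{proof}

\subsection{The local measure bound}

\begin{proposition}\label{prop:local}
Suppose that the leading term of $\Psi\in C^\infty(\R^n)$ at $p$ satisfies the hypotheses of Lemma~\ref{lem:planes}. There are a neighborhood $W$ of $p$ and a constant $C$ such that
\[
\HH^{n-2}(\{\nabla v=0\}\cap W)\le C
\]
for every $v$ in some $C^\infty$ neighborhood of $\Psi$.
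\end{proposition}

\begin{proof}
An affine change of variables preserves critical points and alters $\HH^{n-2}$ by a bounded factor. So we take $p=0$ and use the coordinates of Lemma~\ref{lem:planes}. Put $N=2(m-1)^2$.

\textbf{Step 1: count zeros on the slices.}
For $F\in C^\infty(\R^n;\R^n)$ and $\xi\in\R^n$, the pair of functions $(x,y)\mapsto(F_i,F_j)(\xi+xe_i+ye_j)$ depends continuously on $(F,\xi)$. At $(\nabla\Psi,0)$ it satisfies the hypothesis of Lemma~\ref{lem:count}. Hence there are a cube $W=(-r,r)^n$ and an open neighborhood $\mathcal V$ of $\nabla\Psi$ in $C^\infty(\R^n;\R^n)$ such that
\begin{equation}\label{eq:slices}
\#\bigl(\{F=0\}\cap W\cap\pi_{ij}^{-1}(z)\bigr)<N
\qquad(F\in\mathcal V,\ i<j,\ z\in\R^{n-2}).
\end{equation}
The fields in $\mathcal V$ need not be gradients. For $n=2$ we are done, so let $n\ge3$ and fix $F\in\mathcal V$.

\textbf{Step 2: $F$ is nowhere flat along a hypersurface.}
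Let $H\subset W$ be a smooth hypersurface, and suppose that $F|_H$ is flat at $x_0\in H$. Near $x_0$, let $G$ be the composition of $F$ with a smooth retraction onto $H$. Then $G$ is flat at $x_0$, so by \eqref{eq:cutoff} the field
\[
F-\chi\bigl((\cdot-x_0)/\varepsilon\bigr)G
\]
belongs to $\mathcal V$ for small $\varepsilon$. It vanishes on $H$ near $x_0$. Some $e_i$ is transverse to $H$ at $x_0$, and then, for $j\ne i$, the plane $x_0+\R e_i+\R e_j$ meets $H$ in a curve through $x_0$. This contradicts \eqref{eq:slices}. In particular, $F$ itself is nowhere flat in $W$.

\textbf{Step 3: apply the area formula.}
If a smooth map $G$ from a manifold to $\R^n$ is nowhere flat, its zeros are covered by countably many smooth hypersurfaces. Indeed, in a chart each zero lies in one of the sets $\{\partial^\alpha G_i=0,\ \nabla\partial^\alpha G_i\ne0\}$. By Step 2 we may apply this first to $F|_W$, and then to the restriction of $F$ to each hypersurface obtained. So $\{F=0\}\cap W$ is covered by countably many smooth $(n-2)$-dimensional submanifolds. Now \eqref{eq:area} and \eqref{eq:slices} give
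\[
\HH^{n-2}(\{F=0\}\cap W)\le\binom n2N(2r)^{n-2}.
\]
It remains to take $F=\nabla v$.
\end{proof}

\section{The boundary and the estimate at large time}\label{sec:global}

\begin{lemma}\label{lem:order}
A nonzero Dirichlet eigenfunction $\Psi$ of $L$ is not flat at any $p\in\overline\Omega$. Its leading term $P$ at $p$ satisfies $\sum A_{ij}(p)\partial_{ij}P=0$.
\end{lemma}

\begin{proof}
For $p\in\Omega$, the first assertion is strong unique continuation. For $p\in\partial\Omega$, let $\gamma(y')$ parametrize the boundary near $p$, with inward normal $\nu$, and introduce coordinates by
\[
x=\Theta(y)=\gamma(y')+y_nA(\gamma(y'))\nu(y').
\]
For $y_n>0$, the function $w=\Psi\circ\Theta$ solves $\dv(M\nabla w)+cw=0$, where $c$ is smooth and $M_{ij}=|\det D\Theta|\,\nabla_xy_i\cdot A\nabla_xy_j$. On $y_n=0$ the vector $A\nabla_xy_n$ is parallel to $A\nu=\partial_{y_n}\Theta$, so $M_{in}=0$ there for $i<n$. Extend $w$ and the entries $M_{in}=M_{ni}$, $i<n$, oddly in $y_n$. Extend $c$ and the other entries evenly. The new matrix is Lipschitz and uniformly elliptic. The new $w$ is $C^1$ and solves the equation on both sides, so it is a weak solution in a full ball. If $\Psi$ were flat at $p$, unique continuation would make it vanish on an open subset of $\Omega$, contrary to the interior case.

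For the last assertion, compare the terms of degree $\deg P-2$ in the Taylor expansion of the eigenvalue equation at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For $v\in C^\infty(\overline\Omega)$ write $K_v=\{x\in\overline\Omega:v=0,\ \nabla v=0\}$. Let $\mathcal E$ be the $L^2$ unit sphere of the $\lambda_*$-eigenspace. This eigenspace has finite dimension, so $\mathcal E$ is compact in $C^\infty(\overline\Omega)$.

Fix $\Psi\in\mathcal E$. Each $p\in\overline\Omega$ has a neighborhood $W$ such that $\HH^{n-2}(K_v\cap W)$ is bounded for $v$ near $\Psi$. If $p\notin K_\Psi$, we can make these sets empty by continuity. If $p\in K_\Psi$, Lemma~\ref{lem:order} allows us to apply Proposition~\ref{prop:local} to the extensions of $\Psi$ and $v$ to $\R^n$. Finitely many such $W$ cover $\overline\Omega$, so $v\mapsto\HH^{n-2}(K_v)$ is bounded on an open neighborhood of $\Psi$.

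Finitely many of these neighborhoods cover $\mathcal E$. On their union $\mathcal U$ we have $\HH^{n-2}(K_v)\le C$, where $\mathcal U$ and $C$ depend only on $n,A,\lambda_*,\Omega$. By Lemma~\ref{lem:limit}, there is $T$ such that
\[
v(t)=e^{\lambda_*t}u(t)/\|\Phi\|_{L^2}\in\mathcal U\qquad\text{for all }t\ge T .
\]
Since $S_t\subset\Sigma_t=K_{v(t)}$, the theorem follows.
\end{proof}

\part*{Part II. Counterexamples at Every Finite Regularity}

Fix $n\ge3$ and $k\ge1$, and put $m=k+4$. Write $X=(x,y,z)$ with $z\in\R^{n-2}$, and set $x+iy=re^{i\theta}$ and $R=|X|$. We call $\{r=0\}$ the axis. Note that $\partial_\theta=\tau\cdot\nabla$, where the field $\tau=(-y,x,0)^T$ is smooth and divergence-free.

We start from two Dirichlet eigenfunctions of $-\Delta$ on $B_1$. Let $\lambda$ be the first Dirichlet eigenvalue of the unit ball in $\R^{n+2m}$, and let $b$ be the radial profile of its positive eigenfunction. Put
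\[
\phi_0=b(R)\operatorname{Re}(x+iy)^m=a\cos m\theta,\qquad a=b(R)r^m .
\]
Then $-\Delta\phi_0=\lambda\phi_0$, because $b''+(n+2m-1)b'/R=-\lambda b$. Let $\psi$ be a radial Dirichlet eigenfunction on $B_1$ with $\psi(0)=1$ and eigenvalue $\mu>\lambda$.

We shall perturb $\phi_0$ to a solution of
\begin{equation}\label{eq:aux}
\Delta\phi+\partial_\theta(d\,\partial_\theta\phi)+(\lambda+\sigma)\phi=0,
\end{equation}
with small functions $d$ and $\sigma$, such that $\phi-\delta_j\psi$ and its gradient vanish on a disk for a sequence $\delta_j\to0$. The term containing $d$ annihilates the radial function $\psi$, and $\sigma$ can be absorbed in a potential and a density. Section~\ref{sec:disk} produces one disk. Section~\ref{sec:end} adds up the perturbations and passes to \eqref{eq:heat}.

\section{Construction of one critical disk}\label{sec:disk}

\textit{Near a point of the axis, we replace $\phi_0$ by a small multiple of a radial solution $H$ that is tangent to $\psi$ along a sphere. We first match Taylor polynomials at the point, and then cut off the remainder.}

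\begin{proposition}\label{prop:disk}
Let $p$ be a point of the axis with $\psi(p)>0$, and let $D$ be an open ball centered at $p$ with $\overline D\subset B_1\setminus\{0\}$. For every $\eta>0$ there exist $\delta\in(0,\eta)$ and $w,d,\sigma\in C_c^\infty(D)$, each of $C^{k+1}$ norm less than $\eta$, such that $\phi=\phi_0+w$ solves \eqref{eq:aux} and
\[
\phi-\delta\psi=0,\qquad\nabla(\phi-\delta\psi)=0
\]
on a neighborhood of $p$ in the sphere $\{R=|p|\}$.
\end{proposition}

\begin{proof}
Solving the radial ODE, we find a smooth radial solution $H$ of $(\Delta+\lambda)H=0$ in $\R^n\setminus\{0\}$ with
\begin{equation}\label{eq:tangent}
H=\psi,\qquad\nabla H=\nabla\psi\qquad\text{on }\{R=|p|\}.
\end{equation}

\textbf{\textit{Localizing $H$.}}
Away from the origin, $H$ is a smooth function of $(r^2,z)$. So it has a Taylor expansion $\sum_lH_l(z)r^{2l}$ along the axis, and the equation gives
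\[
4(l+1)^2H_{l+1}=-(\Delta_z+\lambda)H_l .
\]
Choose smooth cutoffs $\zeta_1(r)$ and $\zeta_2(z)$, both equal to $1$ near $p$, whose product has compact support in $D$. Put $h_0=\zeta_2H_0$, define $h_1,\dots,h_m$ by the same recursion, and set
\[
h=\zeta_1(r)\sum_{l=0}^mh_l(z)r^{2l}\in C_c^\infty(D).
\]
Near $p$ we have $h_l=H_l$, so $h-H=O(r^{2m+2})$ there. Near the axis, the expression for $(\Delta+\lambda)h$ telescopes to $r^{2m}(\Delta_z+\lambda)h_m$. Since $a^2=b^2r^{2m}$ and $b>0$ in $B_1$, it follows that
\[
(\Delta+\lambda)h=a^2G\qquad\text{with }G\in C_c^\infty(D),\quad\partial_\theta G=\partial_\theta h=0 .
\]

\textbf{\textit{An exact solution.}}
For $\delta>0$ set
\[
\phi_1=\phi_0+\delta h,\qquad
d=-\frac{\delta G}{m^2}(\phi_0+2\delta h),\qquad
\sigma_1=-2\delta G\phi_0 .
\]
We have $\partial_\theta\phi_1=\partial_\theta\phi_0$, $(\partial_\theta\phi_0)^2=m^2(a^2-\phi_0^2)$ and $\partial_\theta^2\phi_0=-m^2\phi_0$. Therefore
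\begin{align*}
\partial_\theta(d\,\partial_\theta\phi_1)
&=-\delta G\bigl(a^2-\phi_0^2-(\phi_0+2\delta h)\phi_0\bigr)\\
&=-\delta a^2G+2\delta G\phi_0\phi_1
=-(\Delta+\lambda)\phi_1-\sigma_1\phi_1 .
\end{align*}
Thus $(\phi_1,d,\sigma_1)$ solves \eqref{eq:aux}. Fix $\delta\in(0,\eta)$ so small that $\delta h$, $d$ and $\sigma_1$ have $C^{k+1}$ norms less than $\eta$.

\textbf{\textit{Cutting off the remainder.}}
Since $\phi_1(p)=\delta\psi(p)>0$, the function $\phi_1$ is positive on a closed ball $D'\subset D$ centered at $p$. Moreover,
\[
\phi_1-\delta H=\phi_0+\delta(h-H)=O(|X-p|^m).
\]
By \eqref{eq:cutoff}, the function
\[
\phi=\phi_1-\chi\bigl((X-p)/\varepsilon\bigr)(\phi_1-\delta H)
\]
tends to $\phi_1$ in $C^{m-1}=C^{k+3}$ as $\varepsilon\to0$. For small $\varepsilon$ it is positive on $D'$, and we define
\[
\sigma=-\lambda-\frac{\Delta\phi+\partial_\theta(d\,\partial_\theta\phi)}{\phi}\quad\text{in }D',
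\qquad\sigma=\sigma_1\quad\text{outside }D'.
\]
The first formula also gives $\sigma_1$ on $D'\setminus B_\varepsilon(p)$. Hence $\sigma\in C_c^\infty(D)$, equation \eqref{eq:aux} holds, and $\sigma\to\sigma_1$ in $C^{k+1}$ as $\varepsilon\to0$. For small $\varepsilon$, the functions $w=\phi-\phi_0$ and $\sigma$ thus satisfy the required bounds. Finally, $\phi-\delta\psi=\delta(H-\psi)$ near $p$, so \eqref{eq:tangent} completes the proof.
\end{proof}

\section{Completion of the construction}\label{sec:end}

\textit{We use Proposition~\ref{prop:disk} in infinitely many disjoint balls, and then change the unknown and the coordinates as in \cite[Section 8]{CW}.}

The change of coordinates comes from the theorem of Dacorogna and Moser \cite{DM}. It states that if $f\in C^{k,1/2}(\overline{B_1})$ is positive and has mean $1$, then there is a diffeomorphism $F$ of $\overline{B_1}$, equal to the identity on $\partial B_1$, with $F,F^{-1}\in C^{k+1,1/2}$ and $\det DF=f$.

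\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\textbf{\textit{Infinitely many disks.}}
Choose $R_0\in(0,1)$ with $\psi>0$ in $B_{R_0}$. Take disjoint balls $D_j$, $j\ge1$, centered on the axis and with closures in $B_{R_0}\setminus\{0\}$. Let $\eta>0$ be small. Proposition~\ref{prop:disk}, applied in $D_j$ with tolerance $2^{-j}\eta$, gives $\delta_j,w_j,d_j,\sigma_j$. The series
\[
\phi=\phi_0+\sum_jw_j,\qquad d=\sum_jd_j,\qquad\sigma=\sum_j\sigma_j
\]
converge in $C^{k+1}(\overline{B_1})$, and in particular in $C^2$. Their partial sums solve \eqref{eq:aux} because the balls are disjoint, so the limits do too. We have $|d|,|\sigma|\le\eta$, and $\phi=\phi_0$ near $\partial B_1$. For each $j$, the function $\phi-\delta_j\psi$ and its gradient vanish on a spherical cap $\Gamma_j\subset D_j$.

Put $q=\mu-\lambda$ and
\[
M=I+d\,\tau\tau^T,\qquad\rho=1-\sigma/q,\qquad V=(\mu+1)\rho-\mu .
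\]
We take $\eta$ so small that $M\ge I/2$ and $\rho,V\ge1/2$. The operator $\dv(M\nabla)$ equals $\Delta+\partial_\theta(d\,\partial_\theta)$. Since $\partial_\theta\psi=0$ and $\lambda+\sigma=\mu-q\rho$, we obtain
\begin{equation}\label{eq:pair}
\begin{aligned}
-\dv(M\nabla\phi)+V\phi&=(\lambda+1)\rho\phi,\\
-\dv(M\nabla\psi)+V\psi&=(\mu+1)\rho\psi .
\end{aligned}
\end{equation}

\textbf{\textit{Removing the potential.}}
As $V>0$, Schauder theory and the maximum principle \cite[Chapters 3 and 6]{GT} provide a positive $g\in C^{k+1}(\overline{B_1})$ with $\dv(M\nabla g)=Vg$ and $g=1$ on $\partial B_1$. For every $f\in C^2$,
\[
\dv\bigl(g^2M\nabla(f/g)\bigr)=g\bigl(\dv(M\nabla f)-Vf\bigr).
\]
By \eqref{eq:pair}, the functions $v=\phi/g$ and $v=\psi/g$ therefore solve
\begin{equation}\label{eq:weighted}
-\dv(g^2M\nabla v)=\Lambda\rho g^2v,\qquad v|_{\partial B_1}=0,
\end{equation}
with $\Lambda=\lambda+1$ and $\Lambda=\mu+1$, respectively.

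\textbf{\textit{Removing the density.}}
Let $c$ be the mean of $\rho g^2$, and take $F$ as above with $\det DF=\rho g^2/c$. Under $Y=F(X)$ we have $\rho g^2\,dX=c\,dY$. So the weak form of \eqref{eq:weighted} becomes that of $-\dv(A\nabla\tilde v)=\Lambda\tilde v$, where $\tilde v=v\circ F^{-1}$ and
\[
A=\bigl(\rho^{-1}DF\,M\,DF^T\bigr)\circ F^{-1}\in C^k(\overline{B_1}).
\]
This matrix is symmetric and uniformly elliptic. Consequently,
\[
u(\cdot,t)=e^{-(\lambda+1)t}\Bigl(\frac{\phi-e^{-qt}\psi}{g}\Bigr)\circ F^{-1}
\]
is a solution of \eqref{eq:heat} made of two nonzero eigenmodes with distinct eigenvalues. At the times $t_j=q^{-1}\log(1/\delta_j)\to\infty$, the numerator equals $\phi-\delta_j\psi$. Hence $F(\Gamma_j)\subset S_{t_j}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Ancona and T. Letendre, \emph{Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields}, arXiv:2307.10659.

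\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps}, Vol. I, Birkh\"auser, 1985.

\bibitem{AKS} N. Aronszajn, A. Krzywicki and J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. \textbf{4} (1962), 417--453.

\bibitem{Bar} C. B\"ar, \emph{Zero sets of solutions to semilinear elliptic systems of first order}, Invent. Math. \textbf{138} (1999), 183--202.

\bibitem{BN} G. Binyamini and D. Novikov, \emph{Multiplicity operators}, arXiv:1309.1868.

\bibitem{dB} C. de Boor, \emph{Divided differences}, Surv. Approx. Theory \textbf{1} (2005), 46--69.

\bibitem{BC} M. Brelot and G. Choquet, \emph{Polyn\^omes harmoniques et polyharmoniques}, Second colloque sur les \'equations aux d\'eriv\'ees partielles (Bruxelles, 1954), 45--66.

\bibitem{CW} X. Chen and J. Wang, \emph{Singular sets of homogeneous Dirichlet heat flows at large time}, arXiv:2611.05053.

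\bibitem{DM} B. Dacorogna and J. Moser, \emph{On a partial differential equation involving the Jacobian determinant}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 1--26.

\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GS} L. Gass and M. Stecconi, \emph{The number of critical points of a Gaussian field: finiteness of moments}, arXiv:2305.17586.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HKM} M. Hallgren, R. Koirala and Z. Ma, \emph{Structure theory of parabolic nodal and singular sets}, arXiv:2511.11570.

\bibitem{HHL} Q. Han, R. Hardt and F.-H. Lin, \emph{Geometric measure of singular sets of elliptic equations}, Comm. Pure Appl. Math. \textbf{51} (1998), 1425--1443.

\bibitem{HHHN} R. Hardt, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and N. Nadirashvili, \emph{Critical sets of solutions to elliptic equations}, J. Differential Geom. \textbf{51} (1999), 359--373.

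\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{HJ} Y. Huang and W. Jiang, \emph{The nodal sets of solutions to parabolic equations}, arXiv:2406.05877.

\bibitem{NV} A. Naber and D. Valtorta, \emph{Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math. \textbf{70} (2017), 1835--1897.

\bibitem{Se} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\end{thebibliography}

\end{document}
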